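\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[margin=28mm]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{\Large\bf The constant 2 in refined list versions of Hadwiger's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The notion of $\lambda$-choosability, for a partition $\lambda$ of an integer $k$, interpolates between $k$-colourability and $k$-choosability. Gu, Jiang, Wood and Zhu proved that if $k\le(2-\varepsilon)t$, the number of parts of $\lambda$ is fixed, and $t$ is large, then some $K_t$-minor-free graph is not $\lambda$-choosable. We prove that $\lambda$ may have as many as $\varepsilon^2t/10$ parts, and that the same holds when every vertex must receive $m$ colours from lists that are $m$ times as long. We then show that the constant $2$ is best possible for large $m$: for every $t$ there is an $m_0$ such that all $K_t$-minor-free graphs are $(km,m)$-choosable whenever $m\ge m_0$ and $k\ge 2t+4\sqrt t+36$. The case $m=1$ of this upper bound remains open.
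\end{abstract}

\section{Introduction}

A graph is \emph{$K_t$-minor-free} if it does not contain $t$ pairwise disjoint, pairwise adjacent, connected vertex sets, called \emph{branch sets}. Hadwiger~\cite{Had} conjectured that such graphs are $(t-1)$-colourable. This is true for $t\le6$~\cite{RST}, but it was disproved in 2026 by OpenAI~\cite{OA1}. A modification due to Ryan (see~\cite{PW}) gives $K_t$-minor-free graphs with chromatic number $(\frac32-o(1))t$ for arbitrarily large $t$. On the positive side, Norin and Steiner~\cite{NS} proved that $O(t)$ colours suffice.

For list colouring, Bar\'at, Joret and Wood~\cite{BJW} showed that $K_t$-minor-free graphs may need lists of size $\frac43t-O(1)$, and Steiner~\cite{Ste} raised this to $2t-o(t)$. A linear upper bound was proved by OpenAI~\cite{OA2}; see also Gu and Xu~\cite{GX}. Postle and Wood~\cite{PW} gave explicit constants, with $219t$ for list colouring in the first version of their paper. The following statement, in the spirit of a question of Steiner~\cite{Ste}, would close the gap.

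\begin{conjecture}\label{conj}
Every $K_t$-minor-free graph is $(2+o(1))t$-choosable.
\end{conjecture}

This paper extends the lower bound $2t-o(t)$ to much more restricted list assignments, and proves the analogue of Conjecture~\ref{conj} in which each vertex receives many colours. We do not prove Conjecture~\ref{conj} itself.

\subsection{$\lambda$-Choosability}

The case $m=1$ of the following definition is due to Zhu~\cite{Zhu}. An \emph{$m$-fold $L$-colouring} gives each vertex $v$ a set of $m$ colours from its list $L(v)$, with disjoint sets on adjacent vertices.

\begin{definition}
Let $\lambda=\{k_1,\dots,k_q\}$ be a multiset of positive integers, and write $k_\lambda=\sum_ik_i$ and $|\lambda|=q$. A graph is \emph{$(\lambda,m)$-choosable} if it has an $m$-fold $L$-colouring whenever there are disjoint colour sets $C_1,\dots,C_q$ with $|L(v)\cap C_i|\ge mk_i$ for all $v$ and $i$.
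\end{definition}

For $m=1$ this is \emph{$\lambda$-choosability}, and for $\lambda=\{k\}$ it is \emph{$(km,m)$-choosability}. Let $h_m(\lambda)$ be the largest $t$ such that all $K_t$-minor-free graphs are $(\lambda,m)$-choosable. The graph $K_{k_\lambda+1}$ shows that $h_m(\lambda)\le k_\lambda+1$.

Gu, Jiang, Wood and Zhu~\cite{GJWZ} extended Steiner's bound in two ways. They proved that $h_m(\lambda)\le(\frac12+o(1))k_\lambda$ when $m=1$ and $|\lambda|$ is fixed, and also when $|\lambda|=1$ and $m$ is arbitrary. They further conjectured that $k_\lambda-h_1(\lambda)$ is large when $k_\lambda-|\lambda|$ is large. That conjecture now follows from the failure of Hadwiger's Conjecture, since $\lambda$-choosable graphs are $k_\lambda$-colourable. However, the known counterexamples give at best $h_1(\lambda)\le(\frac23+o(1))k_\lambda$.

\subsection{Results}

Our first theorem applies to all $\lambda$ and $m$. Logarithms are natural.

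\begin{restatable}{theorem}{thmlower}\label{thm:lower}
There is an absolute constant $C$ such that for every $m\ge1$ and every partition $\lambda=\{k_1,\dots,k_q\}$ of an integer $k\ge3$,
\[
h_m(\lambda)\le \frac k2+\sum_{i=1}^q\sqrt{k_i}+\frac{Ck\log\log k}{\log k}.
\]
\end{restatable}

Since $\sum_i\sqrt{k_i}\le\sqrt{qk}$, the bound is $(\frac12+o(1))k$ whenever $q=o(k)$. For large $k$ it is smaller than $\frac23k$ as soon as $q\le k/37$. The same inequality gives the following common strengthening of the two results from~\cite{GJWZ} stated above.

\begin{corollary}\label{cor:lower}
For every $\varepsilon\in(0,1)$ there is a $t_0$ with the following property. If $t\ge t_0$, $m\ge1$, $k_\lambda\le(2-\varepsilon)t$ and $|\lambda|\le\varepsilon^2t/10$, then some $K_t$-minor-free graph is not $(\lambda,m)$-choosable.
\end{corollary}

We do not know whether a restriction on $|\lambda|$ is necessary. Removing it would give $K_t$-minor-free graphs with chromatic number $(2-o(1))t$.

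\subsection{Fractional Colouring}

Reed and Seymour~\cite{ReS} proved that $K_{t+1}$-minor-free graphs have fractional chromatic number at most $2t$. By a theorem of Alon, Tuza and Voigt~\cite{ATV}, each such graph is therefore $(2tm,m)$-choosable for some $m$. As pointed out in~\cite{GJWZ}, this $m$ depends on the graph, whereas the graphs in the lower bound depend on $m$. So the two results do not match. Our second theorem gives an upper bound that is uniform over all graphs.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
For every $t\ge1$ there is an $m_0$ such that, for all integers $m\ge m_0$ and $k\ge2t+4\sqrt t+36$, every $K_{t+1}$-minor-free graph is $(km,m)$-choosable.
\end{restatable}

Hence the constant $2$ in Corollary~\ref{cor:lower}, and in the $(a,b)$-choosability theorem of~\cite{GJWZ}, cannot be increased. Together, Theorems~\ref{thm:lower} and~\ref{thm:upper} determine $h_m(\lambda)$ asymptotically in the following range.

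\begin{corollary}
There is a function $m_1$ such that $h_m(\lambda)=(\frac12+o(1))k_\lambda$ whenever $|\lambda|=o(k_\lambda)$ and $m\ge m_1(k_\lambda)$.
\end{corollary}

The proof of Theorem~\ref{thm:upper} uses the Graph Minor Structure Theorem, and we have no useful bound on $m_0$.

\section{Three key lemmas}

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. For a real function $x$, write $x(S)=\sum_{a\in S}x(a)$.

\subsection{A graph made of two cliques}

Following Steiner~\cite{Ste}, we use two cliques with a few random non-edges between them. In~\cite{GJWZ} one such graph serves for all colourings of the first clique, at a cost of $\Omega(t)$ extra colours for each part of $\lambda$. Here the graph depends on the colouring, and part $i$ costs about $\sqrt{k_i}$ extra colours.

Let $\{k_1,\dots,k_q\}$ be a partition of $k$. Put
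\begin{gather*}
\Lambda=\log k,\quad p=\Lambda^{-11},\quad f=\Big\lfloor\frac{\Lambda}{24\log\Lambda}\Big\rfloor,\quad u=\Big\lceil\frac kf\Big\rceil,\quad \sigma=\sum_i\sqrt{k_i},\\
n=\Big\lceil\frac k2+\sigma+\frac k\Lambda\Big\rceil,\quad n'=n-\lfloor\sigma\rfloor,\quad r_i=\sqrt{k_i}+\frac{\sqrt{k_i}}\Lambda+2pk_i .
\end{gather*}

\begin{lemma}\label{lem:two}
Assume $k$ is sufficiently large and $n\le k$. Let $A$ be a set of size $n$, and let $x_1,\dots,x_q:A\to[0,1]$ satisfy $\sum_ix_i(a)=1$ for all $a\in A$ and $x_i(A)\le k_i$ for all $i$. Then there is a $K_{n+2u+1}$-minor-free graph whose vertex set is the disjoint union of the clique $A$ and a clique $B$ of size $n'$, such that for each $b\in B$ the set $S_b$ of its non-neighbours in $A$ satisfies $x_i(S_b)\le r_i$ for all $i$.
\end{lemma}

\begin{proof}
Call $a\in A$ \emph{$i$-heavy} if $x_i(a)\ge\tau_i:=\sqrt{k_i}/\Lambda^3$. Each vertex is $i$-heavy for at most $\Lambda^3$ indices $i$. If an $i$-heavy vertex exists then $\sqrt{k_i}\le\Lambda^3$, so there are at most $k_i/\tau_i\le\Lambda^6$ such vertices. Say two vertices are \emph{related} if they are equal or are both $i$-heavy for some $i$. Each vertex is related to at most $\Lambda^9$ vertices. For $Z\subseteq A$, let $Z^+$ be the set of vertices related to a member of $Z$.

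For each $b\in B$, form $R_b\subseteq A$ by including each vertex with probability $p$, all choices being independent. Obtain $S_b$ from $R_b$ by deleting all $i$-heavy vertices, for every $i$ such that the $i$-heavy vertices of $R_b$ have total $x_i$-weight more than $\sqrt{k_i}$. These sets define the graph.

Let $\xi$ be the $x_i$-weight of the vertices of $R_b$ that are not $i$-heavy. It is a sum of independent variables in $[0,\tau_i]$, with total mean at most $pk_i$. So $\mathbb E\,e^{\xi/\tau_i}\le e^{2pk_i/\tau_i}$, and $\Prob(\xi>2pk_i+\Lambda^2\tau_i)\le e^{-\Lambda^2}$. There are at most $k^2$ pairs $(b,i)$. Hence with probability $1-o(1)$ we have $x_i(S_b)\le r_i$ for all $b$ and $i$.

Call a non-empty set $Z\subseteq A$ \emph{light} if $|Z|\le f$ and $x_i(Z)\le\sqrt{k_i}$ for all $i$. Singletons are light.

\begin{claim}\label{cl:families}
With probability $1-o(1)$ the following holds. Let $\mathcal Z$ be a family of $u$ disjoint light subsets of $A$, and $\mathcal W$ a family of $u$ disjoint non-empty subsets of $B$, each of size at most $f$. If one of the two families consists of singletons, then some $Z\in\mathcal Z$ and $W\in\mathcal W$ are non-adjacent.
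\end{claim}

\begin{proof}
Fix the families. If $Z$ is light and $R_b\cap Z^+=Z$, then $Z\subseteq S_b$. This event has probability at least $p^{|Z|}(1-pf\Lambda^9)\ge(p/2)^{|Z|}$. For $Z\in\mathcal Z$ and $W\in\mathcal W$ we have $|Z||W|\le f$, so it occurs for all $b\in W$ with probability at least $(p/2)^f\ge k^{-1/2}$.

Each $Z^+$ meets at most $f\Lambda^{18}$ of the sets $(Z')^+$ with $Z'\in\mathcal Z$. So we can select at least $u/(f\Lambda^{18})$ members $Z$ whose sets $Z^+$ are disjoint. Pairing them with the members of $\mathcal W$ gives at least $k^2/\Lambda^{21}$ independent events. The probability that none occurs is at most $\exp(-k^{3/2}/\Lambda^{21})$. There are at most $(k+1)^{2k}$ pairs of families, and the claim follows.
\end{proof}

Fix an outcome with both properties, and suppose there are $n+2u+1$ branch sets of a complete minor. At most $n$ meet $A$, so more than $2u$ lie in $B$. At most $u$ of those have size greater than $f$.

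At most $n'$ branch sets meet $B$, so more than $2u+\lfloor\sigma\rfloor$ lie in $A$. At most $u$ of those have size greater than $f$, and for each $i$ at most $\sqrt{k_i}$ have $x_i$-weight greater than $\sqrt{k_i}$. So at least $u$ are light.

Finally, the graph has at most $2n$ vertices, so more than $2u$ branch sets are singletons, and $u$ of these lie on the same side. This contradicts Claim~\ref{cl:families}.
\end{proof}

\subsection{Extending from a clique}

The next lemma extends the Reed--Seymour theorem, which is the case $A=\emptyset$. Informally, if a clique is precoloured from lists of size $2t$, then the colours that remain are fractionally sufficient. It is a statement about local demands in the sense of Kelly and Postle~\cite{KP}.

\begin{lemma}\label{lem:clique}
Let $A$ be a clique in a $K_{t+1}$-minor-free graph $G$, and let $d(v)=|N(v)\cap A|$. There is a random independent set $I$ of $G-A$ such that $\Prob(v\in I)\ge1/(2t-d(v))$ for every vertex $v$ of $G-A$.
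\end{lemma}

\begin{proof}
Let $B=V(G)\setminus A$, and note that $|A|\le t$. The proof of the following claim is the argument of Reed and Seymour~\cite{ReS}, started from a non-empty family of eggs.

\begin{claim}\label{cl:eggs}
Let $\mu:B\to\mathbb R_{\ge0}$. Let $J_a\subseteq N(a)\cap B$, for $a\in A$, be disjoint independent sets with union $J$. Then some $Y\subseteq B$ induces a $t$-colourable graph and satisfies $2\mu(Y)\ge\mu(B)+\mu(J)$.
\end{claim}

\begin{proof}
Put $\mu(a)=\mu(J_a)$ for $a\in A$. An \emph{egg} is a connected set $X$ with a specified independent subset of $X\cap B$, its \emph{yolk}, of weight at least $\mu(X)/2$. Consider families of disjoint eggs that cover $A$ and satisfy:
\begin{itemize}
\item the eggs can be $t$-coloured so that adjacent eggs get distinct colours;
\item for each component $C$ of the uncovered part of $G$, the eggs adjacent to $C$ are pairwise adjacent.
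\end{itemize}
The sets $\{a\}\cup J_a$ with yolks $J_a$ form such a family. Take one that covers as many vertices as possible. If it covers $G$, let $Y$ be the union of the yolks. Then $Y$ is $t$-colourable and $2\mu(Y)\ge\mu(V(G))=\mu(B)+\mu(J)$.

Otherwise let $C$ be an uncovered component, adjacent to the eggs $X_1,\dots,X_s$, and let $N_i=N(X_i)\cap C$. Suppose $C$ contains an induced path $v_1\dots v_{2l}$ whose only vertex in $N_i$ is $v_1$ and whose only vertex in $N_j$ is $v_{2l}$. By symmetry, assume $v_2,v_4,\dots,v_{2l}$ carry at least half of its weight. Add the path to $X_i$, and these vertices to the yolk. No new pair of eggs becomes adjacent, and both conditions still hold. This contradicts maximality, so there is no such path.

Let $P\subseteq C$ be a minimal non-empty connected set meeting every $N_i$. We show that $G[P]$ is bipartite. Assume $|P|\ge2$. Each vertex that is not a cut-vertex of $G[P]$ is the only vertex of $P$ in some $N_i$. So every induced path in $G[P]$ between two such vertices has odd order. Let $H$ be a block of $G[P]$. For $x\in V(H)$, let $Q_x$ be a shortest path in $G[P]-E(H)$ from $x$ to a vertex that is not a cut-vertex of $G[P]$. For each edge $xy$ of $H$, the paths $Q_x$ and $Q_y$ together form an induced path, so their orders have different parity. Thus $H$ is bipartite, and so is $G[P]$.

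Hence $P$ is an egg, with its heavier side as yolk. The sets $X_1,\dots,X_s,P$ are pairwise adjacent, so $s<t$ and a colour is available for $P$. Adding $P$ to the family contradicts maximality.
\end{proof}

Let $y(v)=t/(2t-d(v))$. Then $y(v)\le1$ and $y(v)d(v)/t=2y(v)-1$. Let $\beta\in[0,1]$ be the largest number for which some random partial $t$-colouring of $G[B]$ colours each $v$ with probability at least $\beta y(v)$. The maximum exists by compactness.

Take such a colouring, permute its colours uniformly at random, and identify $A$ with a subset of the colours. Let $J_a$ be the set of neighbours of $a$ that have colour $a$. Then
\[
\Prob(v\in J)\ge\beta y(v)d(v)/t=\beta(2y(v)-1).
\]
Given $\mu$, apply Claim~\ref{cl:eggs} to an outcome in which $\mu(J)$ is at least its expectation. We obtain a $t$-colourable set $Y$ with
\[
\mu(Y)\ge\sum_{v\in B}\mu(v)\Big(\beta y(v)+\frac{1-\beta}2\Big)\ge\frac{1+\beta}2\sum_{v\in B}\mu(v)y(v).
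\]
As $\mu$ is arbitrary, the minimax theorem gives $\beta\ge(1+\beta)/2$. So $\beta=1$, and we let $I$ be a uniformly random one of the $t$ colour classes.
\end{proof}

\subsection{Reducible sets}

For $v\in B\subseteq V(G)$, write $d_B(v)=|N(v)\setminus B|$.

\begin{lemma}\label{lem:red}
For every $t\ge1$ there is an $N$ such that every non-null $K_{t+1}$-minor-free graph $G$ has a vertex set $B$ with $1\le|B|\le N$, and a random independent set $I\subseteq B$, such that for all $v\in B$,
\[
d_B(v)\le t+4\sqrt t+34\quad\text{and}\quad\Prob(v\in I)\ge\frac1{2t+4\sqrt t+35-d_B(v)} .
\]
\end{lemma}

The set $B$ lies between two separations in a long nested sequence. Most of each of its two boundaries can be turned into a clique by contracting paths outside $B$, so that Lemma~\ref{lem:clique} applies. Long linked sequences of separations were used in a similar way by B\"ohme et al.~\cite{BKMM}, and by Dvo\v r\'ak and Norin~\cite{DN} to find islands in graphs of bounded treewidth.

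We need two known results. A graph $H$ is \emph{$c$-almost-embeddable} if, for some set $Z_0$ of at most $c$ vertices, $H-Z_0=H_0\cup H_1\cup\dots\cup H_s$ with $s\le c$, where:
\begin{itemize}
\item $H_0$ is embedded in a surface of Euler genus at most $c$, and the \emph{vortices} $H_1,\dots,H_s$ are pairwise disjoint;
\item there are disjoint closed discs, one for each vortex $H_i$, whose disc meets $H_0$ exactly in the vertices $v_1,\dots,v_j$ of $H_0\cap H_i$, and these lie on its boundary in this order;
\item this $H_i$ has a path-decomposition $(W_{v_1},\dots,W_{v_j})$ of width at most $c$, with $v\in W_v$ for each $v\in\{v_1,\dots,v_j\}$.
\end{itemize}
The \emph{torso} at a node of a tree-decomposition is the graph induced by its bag, with the intersection with each adjacent bag made into a clique.

\begin{theorem}[Robertson and Seymour~\cite{RoS}]\label{thm:gmst}
For every $t$ there is a $c\ge1$ such that every $K_{t+1}$-minor-free graph has a tree-decomposition in which all torsos are $c$-almost-embeddable and adjacent bags share at most $c$ vertices.
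\end{theorem}

A \emph{layering} is a partition of the vertex set into a sequence of layers such that each edge lies within one layer or joins consecutive layers. The next statement is established in the proof of \cite[Theorem~12]{DMW}. There each bag consists of $2g$ fixed root paths and three further root paths of a breadth-first search tree in a triangulation.

\begin{lemma}[Dujmovi\'c, Morin and Wood~\cite{DMW}]\label{lem:layer}
Let $\rho$ be a vertex of a graph of Euler genus at most $g$. The graph has a layering $L_0=\{\rho\},L_1,L_2,\dots$, a set $F$ with at most $2g$ vertices in each layer, and a tree-decomposition in which each bag has at most three vertices outside $F$ in each layer.
\end{lemma}

We also use the fact that a graph of Euler genus at most $g$ on $n$ vertices has at most $3n+3g$ edges.

\begin{proof}[Proof of Lemma~\ref{lem:red}]
If some vertex $v$ has degree at most $t+36$, take $B=I=\{v\}$. If $|V(G)|\le N$, take $B=V(G)$ and use Lemma~\ref{lem:clique} with $A=\emptyset$. So assume that $G$ has minimum degree at least $t+37$ and is as large as we require in terms of $t$.

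Take $c$ from Theorem~\ref{thm:gmst}, and put $g=3c$ and $\ell=41t$. For an integer $D>g$, put
\[
w=3(c+1)+3D,\qquad \alpha=(\ell+2)(2g+3)2^w,\qquad z=2c+6g+2g(D+c+2).
\]
Since $2^3<9$, we can fix $D$ so that $9^{D-g}\ge\alpha(D+1)$.

A \emph{frame} consists of disjoint sets $U,Z\subseteq V(G)$ with $N(U)\subseteq Z$ and $|Z|\le z$, and a set $\Delta\subseteq U$, such that:
\begin{itemize}
\item[(F1)] $G[\Delta]$ has Euler genus at most $g$ and is given with a layering $\Delta_1,\Delta_2,\dots$, whose layers may be empty;
\item[(F2)] each vertex of $U\setminus\Delta$ has at most seven neighbours in $\Delta\setminus\Delta_1$.
\end{itemize}
Call the vertices of $\Delta\setminus\Delta_1$ \emph{deep}. For $S\subseteq U$, let $\pi(S)$ be the number of vertices of $S$ that are not deep. Write $\Delta_{>D}=\bigcup_{j>D}\Delta_j$. The next two claims hold in every frame.

\begin{claim}\label{cl:size}
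Let $S\subseteq U$ and $K\subseteq V(G)\setminus S$. If each deep vertex of $S$ has at most $30$ neighbours outside $S\cup K$, then $|S|\le32\pi(S)+4t2^{|K|}+3g$.
\end{claim}

\begin{proof}
As $K_{t,t}$ has a $K_{t+1}$-minor, at most $t2^{|K|}$ vertices of $S$ have $t$ or more neighbours in $K$. By (F2), at most $7\pi(S)$ deep vertices have a neighbour in $S\setminus\Delta$. So all but $s_0\le8\pi(S)+t2^{|K|}$ vertices of $S$ are deep and have at least $(t+37)-(t-1)-30=8$ neighbours in $S\cap\Delta$. Thus $8(|S|-s_0)\le6|S|+6g$, which gives $|S|\le4s_0+3g$.
\end{proof}

\begin{claim}\label{cl:closure}
Let $E\subseteq\Delta_{>D}$ have at most $\alpha$ vertices in each layer. Then there is a set $\bar E\supseteq E$ of deep vertices such that each vertex of $U\setminus\bar E$ has at most $30$ neighbours in $\bar E$.
\end{claim}

\begin{proof}
Start from $E$, and repeatedly add a vertex of $\Delta$ that has at least $30$ neighbours in the current set. Let $\bar E$ be the result. By (F2), it suffices to show that no vertex of $\Delta_1$ is added.

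Let $n_j$ be the number of added vertices in $\Delta_1\cup\dots\cup\Delta_j$, and $e_j$ the number of vertices of $E$ there. So $e_j\le\alpha j$, and $e_j=0$ for $j\le D$. Counting the edges that caused the additions gives $30n_j\le3(n_{j+1}+e_{j+1})+3g$, that is,
\[
n_{j+1}\ge10n_j-e_{j+1}-g .
\]
Suppose $n_1\ge1$. Every added vertex is joined to $E$ by a path in $G[\bar E]$, so each of $\Delta_1,\dots,\Delta_D$ contains an added vertex, and $n_g\ge g$. Hence $n_{j+1}\ge9n_j$ for $g\le j<D$, and $n_D\ge9^{D-g}\ge\alpha(D+1)$. By induction, $n_j\ge\alpha(j+1)$ and $n_{j+1}\ge8n_j$ for all $j\ge D$. This is impossible in a finite graph.
\end{proof}

For $0\le s\le w$, an \emph{$s$-cut} of a frame is a triple $(X,Y,E)$ such that:
\begin{itemize}
\item $X\cup Y=U$, and no edge joins $X\setminus Y$ to $Y\setminus X$;
\item $E\subseteq X\cap Y\cap\Delta_{>D}$, and $E$ has at most $(2g+3)2^s$ vertices in each layer;
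\item the set $T=(X\cap Y)\setminus E$ has at most $w-s$ vertices.
\end{itemize}
An \emph{$s$-chain} of length $r$ is a sequence of $s$-cuts $(X_i,Y_i,E_i)$, $1\le i\le r$, such that for all $i<j$ we have $X_i\subseteq X_j$ and $Y_i\supseteq Y_j$, and the set
\[
U_{ij}=U\setminus(X_i\cup Y_j)
\]
contains a vertex that is not deep. The \emph{size} of the chain is $\pi(X_r)$. Write $T_i=(X_i\cap Y_i)\setminus E_i$.

\begin{claim}\label{cl:chain}
For every $r$ there is an $N_1=N_1(t,r)$ such that, if $|V(G)|\ge N_1$, then some frame has a $0$-chain of length $r$ and size at most $N_1$.
\end{claim}

\begin{proof}
It suffices to find a frame and sets $Q_1\subseteq\dots\subseteq Q_r\subseteq U$ such that:
\begin{itemize}
\item $\pi(Q_r)$ is bounded in terms of $t$ and $r$, and $\pi(Q_{i+1})>\pi(Q_i)+w$ for $i<r$;
\item each $N(Q_i)\cap U$ has at most $w$ vertices outside $\Delta_{>D}$, and at most $2g+3$ in each layer of $\Delta_{>D}$.
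\end{itemize}
Indeed, the triples $(N[Q_i]\cap U,\ U\setminus Q_i,\ N(Q_i)\cap\Delta_{>D})$ then form the required chain.

Choose $C\ge w$ so that $CM-z-4t2^z-3g\ge32\cdot4^r(M+w)$ for all $M\ge1$, and assume $|V(G)|\ge(2C)^r$. Root the tree-decomposition from Theorem~\ref{thm:gmst}. For a node $x$, let $V_x$ be the set of vertices that occur only in bags at $x$ or its descendants. Then $|N(V_x)|\le c$. Walk down from the root, always moving to a child $y$ with $|V_y|$ maximum. For $1\le i\le r$, let $x_i$ be the last node of the walk with $|V_{x_i}|\ge(2C)^i$. If $|V_{x_i}|<C(2C)^i$ for all $i$, take $U=V(G)$, $Z=\Delta=\emptyset$ and $Q_i=V_{x_i}$.

Otherwise there are a node $x$ and a number $M\le(2C)^r$ such that $|V_x|\ge CM$ and $|V_y|<M$ for every child $y$ of $x$. Let $H$ be the torso at $x$, with $Z_0$, $H_0$ and $W_v$ as in the definition above. Let $\Omega$ be the set of vertices of $H_0$ that lie in vortices. Form $H^+$ from $H_0$ by joining consecutive vertices of $\Omega$ around each disc, and adding a vertex $\rho$ adjacent to all of $\Omega$. One handle per disc suffices for this, so $H^+$ has Euler genus at most $g$.

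Apply Lemma~\ref{lem:layer} to $H^+$ and $\rho$, and note that $\Omega\subseteq L_1$. In the resulting tree-decomposition, delete $\rho$, and add $W_v$ to each bag that originally contains $v\in\Omega$. Since consecutive vertices of $\Omega$ are adjacent in $H^+$, this gives a tree-decomposition of $H-Z_0$.

Let $Z$ be the union of the following sets:
\begin{itemize}
\item $Z_0$ and $N(V_x)$;
\item all cliques of $H_0$ with at least eight vertices;
\item $F\cap(L_1\cup\dots\cup L_{D+1})$, and the sets $W_v$ with $v\in F\cap\Omega$.
\end{itemize}
The cliques span a subgraph of $H_0$ with minimum degree at least $7$, so they contain at most $6g$ vertices in total. Hence $|Z|\le z$.

Put $U=V_x\setminus Z$ and $\Delta_j=L_{j+1}\cap U$ for $j\ge1$. As $\Delta$ avoids the vortices, $G[\Delta]$ is a subgraph of $H_0$, and (F1) holds. A vertex of $U\setminus\Delta$ in the bag at $x$ lies in $L_1$ or in a vortex, so it has no deep neighbour. Every other vertex of $U\setminus\Delta$ lies in $V_y$ for some child $y$. Its deep neighbours lie in $N(V_y)\cap\Delta$, which is a clique of $H_0-Z$ and so has at most seven vertices. Thus (F2) holds. Claim~\ref{cl:size}, with $S=U$ and $K=Z$, gives $\pi(U)\ge4^r(M+w)$.

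Restrict the decomposition of $H-Z_0$ to $U$, and call its nodes \emph{old}. Each old bag has at most $3(c+1)+3D=w$ vertices outside $\Delta_{>D}$, and at most $2g+3$ in each layer of $\Delta_{>D}$. For each child $y$ of $x$, attach a new leaf with bag $N[V_y]\cap U$ to an old node whose bag contains the clique $N(V_y)\cap U$ of $H$. This is a tree-decomposition of $G[U]$. Root it at an old node, and duplicate old nodes so that every node has at most two children.

For a node $b$, let $Q(b)$ be the set of vertices that occur only at $b$ or its descendants. Then $N(Q(b))\cap U$ is contained in an old bag. At a new leaf, $\pi(Q(b))<M$. At an old node, $\pi(Q(b))$ exceeds the sum of the values at its children by at most $w$. Walk down from the root, always moving to a child with the larger value. Let $Q_i$ be the last set $Q(b)$ on this walk with $\pi(Q(b))\ge M_i:=4^i(M+w)$. Then $M_i\le\pi(Q_i)<2M_i+w$, so $Q_1,\dots,Q_r$ are as required.
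\end{proof}

Call an $s$-chain \emph{linked} if $G[U]$ has $w-s$ disjoint paths such that each path $P$ meets each $X_i\cap Y_i$ in exactly one vertex $P(i)$, this vertex is in $T_i$, and $P$ lies in $X_i$ before $P(i)$ and in $Y_i$ after $P(i)$. In that case every vertex of $T_i$ is on one of the paths.

\begin{claim}\label{cl:link}
Let $R\ge2$. If a frame has a $0$-chain of length $(2R)^{w+1}$, then for some $s$ it has a linked $s$-chain of length $R$ and no larger size.
\end{claim}

\begin{proof}
In an $s$-chain, call step $i$ \emph{good} if the graph $G_i=G[Y_i\cap X_{i+1}]-(E_i\cup E_{i+1})$ has $w-s$ disjoint paths from $T_i$ to $T_{i+1}$.

Suppose $R-1$ consecutive steps are good. In each of them, every vertex of $T_i$ and of $T_{i+1}$ is an end of one of the paths. For $i<j$, a vertex of $X_i\cap Y_j$ lies in all the separators $X_l\cap Y_l$ with $i\le l\le j$. If it is in $T_i$ or $T_j$, it therefore forms a one-vertex path in each step between $i$ and $j$. It follows that the paths concatenate to give a linked chain of length $R$.

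Suppose step $i$ is not good. By Menger's theorem, $G_i$ has a separation $(X',Y')$ of order less than $w-s$, with $T_i\cap V(G_i)\subseteq X'$ and $T_{i+1}\cap V(G_i)\subseteq Y'$. Put
\[
E=E_i\cup E_{i+1},\qquad X=X_i\cup X'\cup E,\qquad Y=Y_{i+1}\cup Y'\cup E .
\]
Then $(X\cap Y)\setminus E=X'\cap Y'$. An edge between $X\setminus Y$ and $Y\setminus X$ would be an edge of $G_i$ between $X'\setminus Y'$ and $Y'\setminus X'$. So $(X,Y,E)$ is an $(s+1)$-cut, with $X_i\subseteq X\subseteq X_{i+1}$ and $Y_i\supseteq Y\supseteq Y_{i+1}$.

Now take an $s$-chain of length $r$ with no $R-1$ consecutive good steps. Split its steps into blocks of $R$, and form such a cut in one of the first $R-1$ steps of each block. Any two new cuts are separated by a whole old step, so they form an $(s+1)$-chain of length $\lfloor(r-1)/R\rfloor$. When $s=w$ every step is good, so this process ends with the required chain.
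\end{proof}

Take a linked chain from Claims~\ref{cl:chain} and~\ref{cl:link}, with $R$ to be chosen in terms of $t$. Let $\mathcal P$ consist of its paths together with the vertices of $Z$. We regard each vertex of $Z$ as a one-vertex path $P$, with $P(i)$ equal to that vertex for all $i$. So $|\mathcal P|\le w+z$. Let $P[i,j]$ be the subpath of $P$ from $P(i)$ to $P(j)$.

For $i<j$, let $\mathcal M_{ij}=\{P\in\mathcal P:P(i)\ne P(j)\}$. Let $\Gamma_{ij}$ be the graph on $\mathcal P$ in which $P$ and $P'$ are adjacent if $G$ has a path from $P[i,j]$ to $P'[i,j]$ whose internal vertices lie in $U_{ij}$ and on no member of $\mathcal P$.

Put $a=t(t+1)$ and $b=a+\ell+1$. By Ramsey's theorem, if $R$ is large enough we can pass to a subsequence of $2a+\ell$ cuts on which $\mathcal M_{ij}=\mathcal M$ and $\Gamma_{ij}=\Gamma$ do not depend on $i<j$. Number these cuts $1,\dots,2a+\ell$.

Call $\mathcal A\subseteq\mathcal P$ \emph{joinable} if it is a clique of $\Gamma$, or if $\mathcal A=N_\Gamma(\mathcal T)$ for some non-empty $\mathcal T\subseteq\mathcal M$ that is connected in $\Gamma$.

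\begin{claim}\label{cl:join}
If $\mathcal A$ is joinable, then $|\mathcal A|\le t$, and $G[X_a\cup Z]$ has a complete minor with one branch set for each $P\in\mathcal A$, containing $P(a)$. The same holds for $G[Y_b\cup Z]$ and the vertices $P(b)$.
\end{claim}

\begin{proof}
Take any $\mathcal A'\subseteq\mathcal A$ with $|\mathcal A'|\le t+1$. Assign distinct odd indices $i<a$ to the pairs $\{P,P'\}$ from $\mathcal A'$. Since $\Gamma=\Gamma_{i,i+1}$, there is a path from $P[i,i+1]$ to $P'[i,i+1]$ each of whose internal vertices either lies in $U_{i,i+1}$ and on no member of $\mathcal P$, or lies on $Q[i,i+1]$ for some $Q\in\mathcal T$. (If $\mathcal A$ is a clique, take $\mathcal T=\emptyset$.)

These interiors avoid the members of $\mathcal A$. They are disjoint for distinct odd $i$, because $\mathcal T\subseteq\mathcal M$. Add each interior to one of its two paths. The paths $P[1,a]$ with $P\in\mathcal A'$ then become the branch sets of a complete minor. Hence $|\mathcal A'|\le t$, so $|\mathcal A|\le t$ and we may take $\mathcal A'=\mathcal A$. The other side is symmetric.
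\end{proof}

Apply Claim~\ref{cl:closure} to $E=E_a\cup\dots\cup E_b$. The set $U_{ab}\setminus\bar E$ is non-empty, since $U_{ab}$ contains a vertex that is not deep. Let $B$ be the vertex set of a component of $G[U_{ab}\setminus\bar E]$. Then $N(B)\subseteq\bar E\cup T_a\cup T_b\cup Z$. By Claim~\ref{cl:size},
\[
|B|\le32N_1+4t2^{2w+z}+3g,
\]
which is bounded in terms of $t$. For $v\in B$, let $\partial(v)$ be the set of $P\in\mathcal P$ such that $v$ is adjacent to $P(a)$ or $P(b)$.

\begin{claim}\label{cl:most}
There is a joinable $\mathcal A$ with $|\partial(v)\setminus\mathcal A|\le4\sqrt t+4$ for all $v\in B$.
\end{claim}

\begin{proof}
Let $\mathcal Q$ be the set of members of $\mathcal P$ that meet $B$. If $\mathcal Q=\emptyset$, then $\bigcup_{v\in B}\partial(v)$ is a clique of $\Gamma=\Gamma_{ab}$, because $B$ is connected, and we take it as $\mathcal A$.

Otherwise $\mathcal Q\subseteq\mathcal M$, and $\Gamma[\mathcal Q]$ is connected. For $v\in B$, a shortest path in $G[B]$ from $v$ to a member of $\mathcal P$ ends on some $Q\in\mathcal Q$, and then $\partial(v)\subseteq N_\Gamma[Q]$. So it suffices to bound $|N_\Gamma[Q]\setminus\mathcal A|$ for $Q\in\mathcal Q$.

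Start with $\mathcal T$ consisting of one member of $\mathcal Q$. While some $Q\in\mathcal Q$ has $|N_\Gamma[Q]\setminus N_\Gamma[\mathcal T]|\ge\sqrt t+3$, add to $\mathcal T$ a shortest path in $\Gamma[\mathcal Q]$ from $\mathcal T$ to $Q$. This path contains at most one member of $N_\Gamma(\mathcal T)$ and at most two of $N_\Gamma[Q]$. So $|N_\Gamma(\mathcal T)|$ increases by at least $\sqrt t$. By Claim~\ref{cl:join}, there are at most $\sqrt t$ such steps.

Put $\mathcal A=N_\Gamma(\mathcal T)$ for the final $\mathcal T$, and let $Q\in\mathcal Q$. A shortest path in $\Gamma[\mathcal Q]$ contains at most three members of $N_\Gamma[Q]$, so $|N_\Gamma[Q]\cap\mathcal T|\le3\sqrt t+1$. Fewer than $\sqrt t+3$ members of $N_\Gamma[Q]$ lie outside $N_\Gamma[\mathcal T]$. The claim follows.
\end{proof}

Let $d'(v)$ be the number of $P\in\mathcal A$ with $P(a)$ adjacent to $v$, and define $d''(v)$ likewise using $P(b)$. The branch sets in Claim~\ref{cl:join} avoid $B$. Contract those in $X_a\cup Z$, and apply Lemma~\ref{lem:clique} to the minor of $G$ formed by the resulting clique and $B$. This gives a random independent set $I'\subseteq B$ with $\Prob(v\in I')\ge1/(2t-d'(v))$. The other side gives a random independent set $I''\subseteq B$ with $\Prob(v\in I'')\ge1/(2t-d''(v))$.

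Independently of these, choose $i$ uniformly from the $\ell$ indices with $a<i<b$, and put
\[
I=(I'\setminus Y_i)\cup(I''\setminus X_i).
\]
This set is independent, since no edge joins $X_i\setminus Y_i$ to $Y_i\setminus X_i$.

Fix $v\in B$, and put $\theta=2t+4\sqrt t+34-d_B(v)$. Suppose $v\notin Y_i$. For $P\in\mathcal M$ we have $P(b)\in Y_i\setminus X_i$, so $v$ is not adjacent to $P(b)$. For $P\notin\mathcal M$ we have $P(b)=P(a)$. Thus every neighbour of $v$ outside $B$ lies in $\bar E$ or has the form $P(a)$. Claims~\ref{cl:closure} and~\ref{cl:most} give
\[
d_B(v)\le d'(v)+4\sqrt t+34\le t+4\sqrt t+34 .
\]
Hence, given such an $i$, we have $v\in I$ with probability at least $1/\theta$. The same holds if $v\notin X_i$.

Finally, $v\in X_i\cap Y_i$ for at most one $i$ with $a<i<b$. Indeed $v\notin E_i$, and a member of $\mathcal P$ through $v$ belongs to $\mathcal M$. So the bound on $d_B(v)$ holds. Since $\theta+1\le\ell$, we also get
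\[
\Prob(v\in I)\ge\Big(1-\frac1\ell\Big)\frac1\theta\ge\frac1{\theta+1}.\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

\thmlower*

\begin{proof}
By increasing $C$, we may assume that $k$ is large. Use the notation of Lemma~\ref{lem:two}. Since $u=O(k\log\log k/\log k)$, it suffices to prove that $h_m(\lambda)\le n+2u$. If $n>k$, this follows from $h_m(\lambda)\le k+1$. So assume $n\le k$. Then $\sigma\le k/2$, and $\sum_ir_i<\sigma+k/\Lambda$.

As in~\cite{BJW,Ste,GJWZ}, we attach one graph to a clique for each colouring of that clique. Take disjoint colour sets $X_1,\dots,X_q,Y_1,\dots,Y_q$ with $|X_i|=mk_i$ and $|Y_i|=\lfloor mr_i\rfloor$. Put $X=\bigcup_iX_i$, $Y=\bigcup_iY_i$ and $C_i=X_i\cup Y_i$. Let $A$ be a clique of size $n$, and give each of its vertices the list $X$.

For each $m$-fold colouring $\phi$ of $A$ from these lists, put $x_i(a)=|\phi(a)\cap X_i|/m$. Lemma~\ref{lem:two} gives a graph on $A\cup B_\phi$, where the cliques $B_\phi$ are taken to be pairwise disjoint. Let $G$ be the union of these graphs. Gluing along a clique creates no new complete minor, so $G$ is $K_{n+2u+1}$-minor-free. For $b\in B_\phi$, define
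\[
L(b)=\Big(X\setminus\bigcup_{a\in S_b}\phi(a)\Big)\cup Y .
\]
The number of colours removed from $X_i$ is the integer $mx_i(S_b)\le mr_i$. Hence $|L(v)\cap C_i|\ge mk_i$ for every vertex $v$ and every $i$.

Suppose $G$ has an $m$-fold $L$-colouring, and let $\phi$ be its restriction to $A$. A vertex $b\in B_\phi$ cannot use the colours of its neighbours in $A$, and the colours of its non-neighbours are not in its list. So the clique $B_\phi$ receives $mn'$ distinct colours from a set of size at most $m(k-n+\sum_ir_i)$. This gives $n+n'<k+\sigma+k/\Lambda$. But $n+n'\ge2n-\sigma\ge k+\sigma+2k/\Lambda$, a contradiction.
\end{proof}

\thmupper*

\begin{proof}
Take $N$ from Lemma~\ref{lem:red}. Put $K=2t+4\sqrt t+35$ and $m_0=\lceil2K(K+1)\log(2N)\rceil$. Let $G$ be $K_{t+1}$-minor-free, with lists of size at least $km\ge(K+1)m$. We use induction on $|V(G)|$, the null graph being trivial.

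Take $B$ and $I$ from Lemma~\ref{lem:red}, and give $G-B$ an $m$-fold $L$-colouring by induction. Each $v\in B$ has a set $L'(v)\subseteq L(v)$ of at least $(K+1-d_B(v))m$ colours that are not used on its neighbours.

For each colour $\gamma$, take an independent copy $I_\gamma$ of $I$. Give $v\in B$ all colours $\gamma\in L'(v)$ with $v\in I_\gamma$. Adjacent vertices receive disjoint sets. The number of colours received by $v$ is binomial, with mean at least
\[
\frac{K+1-d_B(v)}{K-d_B(v)}\,m\ge\Big(1+\frac1K\Big)m .
\]
By Chernoff's inequality, it is less than $m$ with probability at most $\exp(-m/(2K(K+1)))\le1/(2N)$. Since $|B|\le N$, in some outcome every vertex of $B$ receives at least $m$ colours. Keeping exactly $m$ of them at each vertex completes an $m$-fold $L$-colouring of $G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ATV} N.~Alon, Zs.~Tuza and M.~Voigt. Choosability and fractional chromatic numbers. \emph{Discrete Math.} 165/166:31--38, 1997.
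\bibitem{BJW} J.~Bar\'at, G.~Joret and D.~R.~Wood. Disproof of the List Hadwiger Conjecture. \emph{Electron. J. Combin.} 18:P232, 2011.
\bibitem{BKMM} T.~B\"ohme, K.~Kawarabayashi, J.~Maharry and B.~Mohar. Linear connectivity forces large complete bipartite minors. \emph{J. Combin. Theory Ser. B} 99:557--582, 2009.
\bibitem{DMW} V.~Dujmovi\'c, P.~Morin and D.~R.~Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B} 127:111--147, 2017.
\bibitem{DN} Z.~Dvo\v r\'ak and S.~Norin. Islands in minor-closed classes. I. Bounded treewidth and separators. arXiv:1710.02727.
\bibitem{GJWZ} Y.~Gu, Y.~Jiang, D.~R.~Wood and X.~Zhu. Refined list version of Hadwiger's Conjecture. arXiv:2209.07013.
\bibitem{GX} Y.~Gu and R.~Xu. A shorter proof of the linear list Hadwiger conjecture. arXiv:2610.01946.
\bibitem{Had} H.~Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88:133--142, 1943.
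\bibitem{KP} T.~Kelly and L.~Postle. Fractional coloring with local demands and applications to degree-sequence bounds on the independence number. arXiv:1811.11806.
\bibitem{NS} S.~Norin and R.~Steiner. A proof of the linear Hadwiger conjecture. arXiv:2610.05291.
\bibitem{OA1} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, github.com/openai/math, 2026.
\bibitem{OA2} OpenAI. A linear list-coloring bound in terms of the Hadwiger number. Preprint, github.com/openai/math, 2026.
\bibitem{PW} L.~Postle and D.~R.~Wood. Every $K_{t+1}$-minor-free graph is $200t$-colourable. arXiv:2612.07294. (A later version improves $200t$ to $30t$.)
\bibitem{ReS} B.~Reed and P.~Seymour. Fractional colouring and Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 74:147--152, 1998.
\bibitem{RoS} N.~Robertson and P.~Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89:43--76, 2003.
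\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas. Hadwiger's conjecture for $K_6$-free graphs. \emph{Combinatorica} 13:279--361, 1993.
\bibitem{Ste} R.~Steiner. Improved lower bound for the list chromatic number of graphs with no $K_t$ minor. \emph{Combin. Probab. Comput.} 31:1070--1075, 2022.
\bibitem{Zhu} X.~Zhu. A refinement of choosability of graphs. \emph{J. Combin. Theory Ser. B} 141:143--164, 2020.
\end{thebibliography}

\end{document}
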